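\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\setlist{itemsep=1pt,parsep=0pt,topsep=3pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\LL}{\mathscr L}
\newcommand{\cP}{\mathscr P}
\newcommand{\cA}{\mathscr A}
\newcommand{\XB}{\mathsf{XB}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
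\newcommand{\eps}{\varepsilon}
\newcommand{\cod}{\operatorname{cod}}
\numberwithin{equation}{section}

\title{Almost All Graphs Are Determined by\\ Their Chromatic Symmetric Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Stanley's chromatic symmetric function determines almost every
simple graph up to isomorphism. More precisely, for fixed $0<p<1-1/e$, a
polynomial number of its coefficients distinguish $G(n,p)$ from all
non-isomorphic graphs with probability $1-O(n^{-c})$. The conclusion passes to
every invariant that determines the chromatic symmetric function. For the
loopy polynomial it answers a question of Kirillov, Nenashev, Shapiro and
Vaintrob.

The proof uses colorings just beyond the first moment threshold. We show that
every vertex set of a suitable fixed size is the uncolored part of a partial
coloring that is the only one of its type. Nearby coefficients then reveal
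codegrees inside that set, and these local data determine the graph.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The chromatic symmetric function of a graph $G$, introduced by
Stanley~\cite{Sta}, is
\[
  X_G=\sum_{\chi}\ \prod_{x\in V(G)}w_{\chi(x)},
\]
where $\chi$ runs over the proper colorings of $G$ by positive integers.
It lies at the bottom of a large family of invariants. It can be recovered from
the Tutte symmetric function $\XB_G$~\cite{Sta2}, from the
$U$-polynomial~\cite{NW}, and from the polychromate~\cite{Bry}. Kirillov,
Nenashev, Shapiro and Vaintrob~\cite[Section~5.3]{KNSV} showed that it can
also be recovered from their loopy polynomial $\LL_G$, and hence from its
refinement $\widehat\LL_G$.

None of these invariants is complete. Two graphs on five vertices with
different degree sequences already share their chromatic symmetric
function~\cite{Sta}, and $\widehat\LL$ has arbitrarily large collision
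classes~\cite{KNSV}. One therefore asks what happens for a typical graph.
Bollob\'as, Pebody and Riordan~\cite{BPR} conjectured that almost all graphs
are determined by the Tutte polynomial, and even by the chromatic polynomial.
On the basis of a census through eleven vertices, the authors
of~\cite[Section~11.3]{KNSV} ask whether the share of connected graphs
involved in collisions of $\LL$, $\widehat\LL$ or $U$ tends to zero.

We show that $X_G$ alone is enough.

\begin{theorem}\label{thm:main}
Fix $0<p<1-1/e$. There is $c>0$ such that, with probability $1-O(n^{-c})$,
the random graph $G=G(n,p)$ satisfies
\[
  X_H=X_G\quad\Longrightarrow\quad H\cong G
  \qquad\text{for every simple graph }H.
\]
It suffices to compare the monomial coefficients indexed by a set of
$n^{O(1)}$ partitions of $n$ that depends only on $n$ and $p$.
For $p=1/2$ one can take $c=1/25$.
\end{theorem}

\begin{corollary}\label{cor:main}
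All but a proportion $O(n^{-1/25})$ of the isomorphism classes of simple graphs
on $n$ vertices, and of connected ones, are determined by $X$, and therefore by
each of $\LL$, $\widehat\LL$, $U$ and $\XB$. The number of distinct chromatic
symmetric functions of degree $n$ is $(1+o(1))\,2^{\binom n2}/n!$.
\end{corollary}

Here is the idea of the proof. A monomial coefficient of $X_G$ counts colorings
with prescribed class sizes. We consider types of partial colorings that leave
$r$ vertices uncolored and whose expected number of occurrences is a fixed
negative power of $n$. Any one of these types is unlikely to occur. However,
there are so many of them that \emph{every} $r$-set $K$ turns out to be the
uncolored part of some such coloring. We can moreover choose this coloring to
be the only one of its type. The coefficients that extend this type then give
$X_{G[K]}$ exactly, and adjacent coefficients give
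$\sum_{x\notin K}X_{G[K+x]}$ up to a small error. For suitable $K$ this reveals
approximate codegrees, which allow us to recognize a vertex when it appears in
two different sets $K$.

We know of no earlier result of this kind for $X_G$. In the opposite direction,
Makowsky and Rakita~\cite{MR} proved that almost no graph is determined by its
independence polynomial, which is a function of $X_G$. Xiang~\cite{Xi} recently
proved, by arithmetic methods, that almost all graphs are determined by their
generalized spectrum.

The work closest in technique is the second moment analysis of colorings of
dense random graphs by Heckel~\cite{He1,He2} and by Heckel and
Panagiotou~\cite{HP}. We follow them in conditioning on the number of edges and
in dividing pairs of colorings according to the number of vertices in their
overlap. The bound $1-1/e$ also occurs in their theorem on equitable colorings
in~\cite{HP}. Those papers treat a type whose expectation is large. We need
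estimates across many types of small expectation, and we prove these from
scratch. To treat all sets $K$ at once, we combine resampling differences, as
in the Efron--Stein decomposition~\cite{ES}, with the finite-difference
self-correction of polynomials used by Lipton~\cite{Li}. Recognizing the
vertices of a random graph by degree statistics goes back to Babai, Erd\H os
and Selkow~\cite{BES}.

Section~\ref{sec:local} states the isolation theorem and explains what an
isolated coloring reveals. Section~\ref{sec:reconstruction} deduces
Theorem~\ref{thm:main}. Sections~\ref{sec:overlaps} and~\ref{sec:isolation}
prove the isolation theorem, and Section~\ref{sec:outlook} lists what remains
open.

\paragraph{Conventions and notation.}
All graphs are simple. We put $V=\{1,\dots,n\}$ and $N=\binom n2$, and write
$K+x$ for $K\cup\{x\}$ and $(n)_j$ for the falling factorial. The number of
common neighbors of $x$ and $y$ is $\cod_G(x,y)$. The union of two integer
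partitions is their union as multisets. Logarithms are natural, and $n$ is
always sufficiently large.

We pass to complements, so that color classes become cliques. Fix a compact
interval $J\subset(1/e,1)$. Unless stated otherwise, $\PP$ and $\EE$ refer to
the uniform random graph $G(n,m)$ on $V$ with $m$ edges, where
\[
  q:=m/N\in J,\qquad \theta:=1/q,\qquad \tau:=\log\theta<1 .
\]
All estimates are uniform in such $m$. Note that $G(n,m)$ is $G(n,q)$
conditioned on an event of probability at least $1/(N+1)$.

\section{Clique packings and local information}\label{sec:local}

\subsection{Isolated packings}

A \emph{packing} $P$ is a family of disjoint nonempty sets of vertices, called
\emph{blocks}. Its \emph{type} is the integer partition formed by the block
sizes, and its \emph{remainder} is the set of uncovered vertices. Let $E(P)$ be
the set of pairs contained in a block. We say that $P$ is \emph{present} in $G$
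if $E(P)\subseteq E(G)$, and we let $c_\nu(G)$ count the present packings of
type $\nu$. By the definition of $X$,
\begin{equation}\label{eq:X}
  X_{\overline G}=\sum_{\nu\vdash n}c_\nu(G)\,\widetilde m_\nu ,
\end{equation}
where $\widetilde m_\nu$ is the monomial symmetric function multiplied by the
factorials of the multiplicities in $\nu$. If $\nu$ has no part equal to $1$,
then $c_\nu=c_{\nu\cup(1^{n-|\nu|})}$, so these numbers are also coefficients
in~\eqref{eq:X}. Write $G\equiv H$ if $X_{\overline G}=X_{\overline H}$. Such
graphs have the same order and the same number $c_{(2)}$ of edges.

Let $\partial\lambda$ be the set of partitions obtained from $\lambda$ by
lowering one part by $1$. A \emph{shrinking} of $P$ is a packing obtained by
removing one vertex from one block.

\begin{definition}\label{def:isolated}
Let $P$ be a packing of type $\lambda\vdash n-r$ present in $G$. It is
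\emph{isolated} if
\begin{enumerate}[(i)]
\item the parts of $\lambda$ have the same parity and lie between $r+3$ and
  $n/3$;
\item apart from the $n-r$ shrinkings of $P$, at most $n^{2/5}$ packings with
  type in $\partial\lambda$ are present in $G$.
\end{enumerate}
\end{definition}

The main work of the paper is the following result.

\begin{theorem}[Isolation]\label{thm:isolation}
Fix $r\ge1$, and fix $0<\gamma\le1/12$ such that $2/\tau\ge2+3\gamma$ for all
$q\in J$. Let $n\equiv r\pmod 2$. With probability at least
$1-n^{-\gamma/2+o(1)}$, every $r$-subset of $V$ is the remainder of an isolated
packing of $G(n,m)$. The types of these packings can be taken from a set
$\Lambda=\Lambda(n,m)$ of size $n^{O(1)}$.
\end{theorem}

Isolation is useful because it can be read from the coefficients.

\begin{lemma}[Transfer]\label{lem:transfer}
Fix $r$. Suppose that $G\equiv H$ and that the $r$-set $K$ is the remainder of
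an isolated packing of $G$. Then there is $K'\subseteq V(H)$ such that
$G[K]\equiv H[K']$ and, for every $\nu\vdash r+1$,
\begin{equation}\label{eq:transfer}
  \sum_{x\notin K}c_\nu(G[K+x])=\sum_{x\notin K'}c_\nu(H[K'+x])+O(n^{2/5}).
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the packing and $\lambda$ its type. We first show that
$c_\lambda(G)=1$. Another present packing $P^*$ of type $\lambda$ would have a
block $B\notin P$, and at least $2n/3-r$ shrinkings of $P^*$ would retain $B$.
None of these is a shrinking of $P$, because the only new block in a shrinking
of $P$ has the wrong parity. This contradicts isolation.

For a type satisfying condition~(i), an isolated packing exists exactly when
$c_\lambda\ge1$ and
$\sum_{\lambda'\in\partial\lambda}c_{\lambda'}\le n-r+n^{2/5}$. Hence $H$ also
has an isolated packing of type $\lambda$. Let $K'$ be its remainder. By
uniqueness, every $\nu\vdash r$ satisfies
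\[
  c_\nu(G[K])=c_{\lambda\cup\nu}(G)=c_{\lambda\cup\nu}(H)=c_\nu(H[K']).
\]

Now let $\nu\vdash r+1$. Its parts are smaller than all parts of any
$\lambda'\in\partial\lambda$. Thus
$\sum_{\lambda'\in\partial\lambda}c_{\lambda'\cup\nu}(G)$ is the sum of
$c_\nu$ over the remainders of all present packings with type in
$\partial\lambda$. The shrinkings of $P$ contribute the left-hand side
of~\eqref{eq:transfer}, and the other packings contribute $O(n^{2/5})$. The
same computation in $H$ proves~\eqref{eq:transfer}.
\end{proof}

\subsection{Reading codegrees}\label{subsec:gadget}

In this subsection and in Section~\ref{sec:reconstruction} we put $a=600$ and
$s=4a$. Let $h_i=s^2+10i$ for $1\le i<s$, and choose
$h_s\in\{s^2+10s,\,s^2+10s+1\}$ so that
\[
  r:=h_1+\dots+h_s\equiv n\pmod2 .
\]
Thus $r$ takes one of two fixed values. For a triangle-free graph $F$ on
$\{1,\dots,s\}$, let $\Gamma_F$ consist of disjoint cliques $C_1,\dots,C_s$,
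with $i\in C_i$ and $|C_i|=h_i$, together with the edges of $F$.

\begin{lemma}\label{lem:gadget}
Let $F$ be triangle-free.
\begin{enumerate}[(1)]
\item If $\Gamma\equiv\Gamma_F$, then $\Gamma\cong\Gamma_F$.
\item For each edge $ij$ of $F$ there is $\nu_{ij}\vdash r+1$ with the following
  property. For any graph obtained by adding a vertex $x$ to $\Gamma_F$, the
  number $c_{\nu_{ij}}$ is $1$ if $x$ is adjacent to both $i$ and $j$, and $0$
  otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that a graph consists of disjoint cliques
$C_i$ of orders $h_i$, at most $\binom s2$ edges between them, and possibly one
more vertex $x$ with arbitrary neighbors. Consider a partition into cliques
with $s$ large blocks of sizes $h_i-\eps_i$, where $0\le\eps_i\le2$, and with
at most four vertices in the other blocks. Then the $i$th large block lies in
$C_i+x$. Indeed, there are too few cross edges for a large block to meet two of
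the cliques. Every $C_j$ meets some large block, and hence exactly one. That
block has size between $h_j-4$ and $h_j+1$, so it is the $j$th.

For~(1), the graph $\Gamma$ has a partition into cliques $C_i$ of orders $h_i$,
and it has $|E(F)|$ further edges. Lower the parts $h_i$ and $h_j$ of
$(h_1,\dots,h_s)$ by $1$ and add a part $2$. By the observation, packings of
this type correspond to edges between $C_i$ and $C_j$. Comparison with
$\Gamma_F$ shows that there is one such edge if $ij\in E(F)$ and none
otherwise.

Next let $j,l$ be distinct neighbors of $i$ in $F$. Lower $h_i$ by $2$, lower
$h_j$ and $h_l$ by $1$, and add two parts $2$. Since $jl\notin E(F)$, a packing
of this type is present exactly when the edges from $C_i$ to $C_j$ and to $C_l$
are disjoint. This does not happen in $\Gamma_F$, so it does not happen in
$\Gamma$. Thus all edges leaving $C_i$ start at the same vertex, and
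$\Gamma\cong\Gamma_F$.

For~(2), obtain $\nu_{ij}$ by lowering $h_i$ and $h_j$ by $1$ and adding a part
$3$. By the observation, the triangle in a present packing of this type meets
both $C_i$ and $C_j$, so it contains $i$ and $j$. These vertices have no common
neighbor in $\Gamma_F$. Hence the triangle must be $\{i,j,x\}$, and the other
blocks are then forced.
\end{proof}

\section{Reconstruction}\label{sec:reconstruction}

In this section we assume Theorem~\ref{thm:isolation} and prove
Theorem~\ref{thm:main}.

\subsection{Typical graphs}

A \emph{frame} in a graph is a tuple $\bx=(x_1,\dots,x_{2a})$ of distinct
vertices. Its \emph{signature} is the array
$\bigl(\cod(x_i,x_j)\bigr)_{i\le a<j}$, and we compare signatures in the
maximum norm. A frame is \emph{rigid} if no other frame in the same graph has a
signature within $n^{9/20}$ of its own.

Let $c_0>0$ be a sufficiently small constant. We call a graph on $V$ with $m$
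edges \emph{typical} if
\begin{enumerate}[(T1)]
\item every $r$-set is the remainder of an isolated packing with type in
  $\Lambda$;
\item for all disjoint $A,B\subseteq V$ with $|A|+|B|\le r$, at least $c_0n$
  vertices outside $A\cup B$ are adjacent to all of $A$ and to none of $B$;
\item at most $n^{2a-2}$ frames are not rigid.
\end{enumerate}

\begin{lemma}\label{lem:typical}
The graph $G(n,m)$ is typical with probability at least $1-n^{-\gamma/2+o(1)}$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:isolation} gives (T1), and Chernoff's bound gives (T2).
For (T3), we show that a given frame $\bx$ is non-rigid in $G(n,q)$ with
probability $O(n^{-6})$. In $G(n,m)$ this becomes $O(n^{-4})$, and Markov's
inequality finishes the proof.

Let $\bx'$ differ from $\bx$ in $l\ge1$ positions, and let $S$ be the set of
entries of the two frames. Form the matrix whose columns are indexed by the
pairs in $S$ and whose row $(i,j)$, for $i\le a<j$, is the difference of unit
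vectors $\mathbf e_{\{x_i,x_j\}}-\mathbf e_{\{x'_i,x'_j\}}$. At least $la/2$
rows involve a changed position. Such a row vanishes only if its two entries
have been interchanged, so at most $l/2$ of them vanish. The nonzero rows form
the oriented incidence matrix of a loopless multigraph of maximum degree at
most two. Therefore the rank $R$ is at least $l(a-1)/4\ge140\,l$.

Choose a nonsingular $R\times R$ submatrix with columns
$\mathbf b_1,\dots,\mathbf b_R$. For $y\notin S$, let $\zeta_y$ be the
contribution of $y$ to the difference of the two signatures in the chosen rows.
The $\zeta_y$ are independent and identically distributed. They take each of
the values $0,\mathbf b_1,\dots,\mathbf b_R$ with probability bounded away from
zero, since $y$ may have no neighbor in $S$ or exactly two prescribed ones.

Condition on which $\zeta_y$ take other values, and on those values. Outside an
exponentially unlikely event, $\Omega(n)$ vertices remain. The sum
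$\sum_y\zeta_y$ determines how many of them take each value $\mathbf b_i$, and
these numbers have a multinomial distribution. Hence the sum takes any given
value with probability $O(n^{-R/2})$. The two signatures are therefore within
$n^{9/20}$ with probability $O(n^{-R/20})=O(n^{-7l})$. There are $O(n^l)$
choices of $\bx'$, and the claim follows.
\end{proof}

\subsection{Gluing the local data}

\begin{proposition}\label{prop:gluing}
If $G$ and $H$ are typical and $G\equiv H$, then $G\cong H$.
\end{proposition}

\begin{proof}
Let $F$ be an induced triangle-free subgraph of $G$ on at most $s$ vertices.
Using (T2), add isolated vertices to $F$ until it has $s$ vertices, and then
extend it to an induced copy $G[K]$ of $\Gamma_F$. By (T1) we can apply
Lemma~\ref{lem:transfer} to $K$, and Lemma~\ref{lem:gadget}(1) gives
$H[K']\cong\Gamma_F$. By Lemma~\ref{lem:gadget}(2), the sums
in~\eqref{eq:transfer} for $\nu=\nu_{ij}$ are codegrees. We have proved:
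\begin{itemize}
\item[$(*)$] For every such $F$ there is an isomorphism $\psi$ from $F$ onto an
  induced subgraph of $H$ with $\cod_H(\psi x,\psi y)=\cod_G(x,y)+O(n^{2/5})$
  for all $xy\in E(F)$.
\end{itemize}

Say that a frame of $G$ and a frame of $H$ \emph{match} if their signatures are
within $\frac12n^{9/20}$. If a frame of $G$ has two matches, then neither match
is rigid. Also, a frame of $H$ matches at most one rigid frame of $G$. By (T3)
for both graphs, at most $2n^{2a-2}$ frames of $G$ have more than one match.

An \emph{anchor at $x$} is a frame of $G$ with first entry $x$ that has at most
one match and induces $K_{a,a}$, with the first $a$ entries forming one side.
By $(*)$, an anchor has exactly one match. Let $B$ be a set of at most $4a$
vertices with $x\notin B$. Then there is an anchor at $x$ whose other entries
lie outside $B$ and have no neighbor in $B$. Indeed, (T2) supplies at least
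$(c_0n)^{2a-1}>2n^{2a-2}$ frames with the required adjacencies. We say that
such an anchor \emph{avoids} $B$.

Define $\phi(x)$ to be the first entry of the match of an anchor at $x$. To see
that this is well-defined, take two anchors $\bx,\by$ at $x$, and a third
anchor $\bz$ at $x$ that avoids their other entries. The entries of $\bx$ and
$\bz$ induce two copies of $K_{a,a}$ sharing one vertex. The map $\psi$ given
by $(*)$ for this graph sends each of $\bx,\bz$ to its unique match. Hence
these two matches have the same first entry. The same holds for $\by$ and
$\bz$.

Finally let $x\ne y$. Choose an anchor at $x$ avoiding $\{y\}$, and then an
anchor at $y$ avoiding all entries of the first. Together they induce two
disjoint copies of $K_{a,a}$, possibly joined by the edge $xy$. The map $\psi$
given by $(*)$ for this graph agrees with $\phi$ at $x$ and $y$. Thus
$\phi(x)\ne\phi(y)$, and $\phi(x)\phi(y)$ is an edge of $H$ exactly when $xy$
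is an edge of $G$. So $\phi$ is an isomorphism.
\end{proof}

\subsection{From typical competitors to all competitors}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Choose $J$ with $1-p$ in its interior, and fix $0<c<\gamma/2$. For $p=1/2$ and
a short interval $J$ we may take $\gamma=1/12$ and $c=1/25$. After passing to
the complement and conditioning on its number of edges, it suffices to treat
$G(n,m)$ with $q\in J$.

Put $A=\binom Nm/n!$. A permutation moving $j$ vertices moves at least
$j(n-2)/2$ pairs, so it is an automorphism of $G(n,q)$ with probability at most
$\max(q,1-q)^{j(n-2)/4}$. There are at most $n^j$ such permutations. By
Burnside's lemma, the number of isomorphism classes with $m$ edges is therefore
\begin{equation}\label{eq:burnside}
  A\cdot\EE|\operatorname{Aut}G|=(1+e^{-\Omega(n)})A .
\end{equation}
Each class has probability at most $1/A$. By Lemma~\ref{lem:typical}, at least
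$(1-n^{-c})A$ classes are typical, so at most $2n^{-c}A$ are not.

By Proposition~\ref{prop:gluing}, an $\equiv$-class contains at most one
typical isomorphism class. Thus each typical class that is not alone in its
$\equiv$-class is equivalent to an atypical class, and different typical
classes require different atypical ones. In total, at most $4n^{-c}A$
isomorphism classes are not alone, and together they have probability at most
$4n^{-c}$.

The relation $G\equiv H$ entered only through the number of edges and the
coefficients used in Lemma~\ref{lem:transfer} for $\lambda\in\Lambda(n,m)$.
Over all $m$, these are $n^{O(1)}$ coefficients. This proves the theorem. The
corollary follows from the case $p=1/2$, because the argument
for~\eqref{eq:burnside} gives $(1+e^{-\Omega(n)})2^N/n!$ isomorphism classes in
all, and $G(n,1/2)$ is disconnected with exponentially small probability.
\end{proof}

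\section{Rare types and their overlaps}\label{sec:overlaps}

From now on $r$ and $\gamma$ are as in Theorem~\ref{thm:isolation}. We use the
constants
\begin{equation}\label{eq:constants}
  t_0=2r+4,\qquad \delta=\frac{\gamma}{4r},\qquad
  D=\Bigl\lceil\frac{6r+21}{\delta}\Bigr\rceil,\qquad d=32r+114,
\end{equation}
and a constant $0<\eps\le1/4$ that is sufficiently small in terms of these and
of $J$. Put
\[
  \kappa=\frac2\tau\log\frac{\tau n}{2\log n},\qquad
  k=\lceil\kappa+\gamma\rceil,\qquad
  \alpha=1-\frac{k-\kappa}2,\qquad \ell=\lfloor\log^5n\rfloor .
\]
Then $\alpha$ is bounded away from $0$ and $1$, and $\theta^k=n^{2+o(1)}$. The
numbers $k_i=k-2i$, for $0\le i\le d$, are the \emph{admissible sizes}.

Let $\mu_j=n^jq^{\binom j2}/j!$. Stirling's formula gives
\begin{equation}\label{eq:mu}
  \mu_j=n\exp\Bigl(j\bigl[1+\tfrac\tau2(\kappa-j)+o(1)\bigr]\Bigr)
  \qquad\text{for }j=k-O(1).
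\end{equation}
The probability that $f$ given pairs are edges is $\pi(f)=(m)_f/(N)_f$. It
satisfies $\pi(f+j)\le q^j\pi(f)$ and
\begin{equation}\label{eq:pi}
  \log\pi(f)=-\tau f-\frac{(\theta-1)f^2}{2N}+O\Bigl(\frac{\log^3n}n\Bigr)
  \qquad\text{for }f=O(n\log n).
\end{equation}
We write $\PP(P)$ for the probability that $P$ is present, and use $\PP(P,Q)$
and $\PP(Q\mid P)$ in the same way.

\subsection{The family of types}

\begin{lemma}\label{lem:types}
There is a set $\Lambda$ of partitions of $n-r$ into admissible parts, all with
the same number of parts, such that $n^{(d-2)/4}\le|\Lambda|\le n^d$ and, for
every $\lambda\in\Lambda$,
\begin{enumerate}[(1)]
\item $n^{-r-7}\le\EE c_\lambda\le n^{-r-6}$;
\item the parts of $\lambda$ equal to $k$ have sum $(\alpha+o(1))n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\lambda$ has $n_i$ parts $k_i$, and put
$f=\sum_in_i\binom{k_i}2$. By~\eqref{eq:mu} and~\eqref{eq:pi},
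\begin{equation}\label{eq:first-moment}
  \EE c_\lambda=\frac{n!\,\pi(f)}{r!\prod_i(k_i!)^{n_i}\,n_i!}
  =e^{-n+o(n)}\prod_i\Bigl(\frac{\mu_{k_i}}n\Bigr)^{n_i}
  =\exp\Bigl(\frac\tau2\sum_in_ik_i(\kappa-k_i)+o(n)\Bigr).
\end{equation}

First use only the sizes $k$ and $k-2$, with an even number $h$ of parts. Then
$n_1=(kh-n+r)/2$ and $n_0=h-n_1$ are integers, and
$\log\EE c_\lambda=\tau(\alpha n-kn_0)+o(n)$. As $h$ increases through the even
values with $n_0,n_1\ge0$, the ratio $kn_0/n$ falls from $1-o(1)$ to $o(1)$. By
the exact formula in~\eqref{eq:first-moment}, each step changes
$\log\EE c_\lambda$ by $O(\log^3n)$. We can therefore fix $h$ with
$\log\EE c_\lambda=-\sqrt n+O(\log^3n)$. This forces $kn_0=(\alpha+o(1))n$.

For $2\le i\le d$, let operation $i$ replace $i$ parts $k-2$ by $i-1$ parts $k$
and one part $k_i$. It preserves the sum and the number of parts, and it raises
$f$ by $2i(i-1)$. As long as $n_2,\dots,n_d\le\sqrt n$, the exact formula shows
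that it multiplies $\EE c_\lambda$ by $\Theta\bigl(n/(k(n_i+1))\bigr)$. This
factor lies between $e^2$ and $n$.

Choose $0\le n_3,\dots,n_d\le n^{1/4}$ arbitrarily and apply the corresponding
operations. We still have $\log\EE c_\lambda=-(1+o(1))\sqrt n$. Now apply
operation $2$ until $\EE c_\lambda\ge n^{-r-7}$, which takes at most $\sqrt n$
steps. The partitions obtained in this way form $\Lambda$.
\end{proof}

For an $r$-set $K$, let $\cP_K$ be the set of packings with remainder $K$ and
type in $\Lambda$. The expected number of these that are present,
$M:=\sum_{P\in\cP_K}\PP(P)$, does not depend on $K$. By Lemma~\ref{lem:types}
and~\eqref{eq:constants},
\begin{equation}\label{eq:M}
  n^{6r+21}\le M\le n^d .
\end{equation}

\subsection{Distant pairs}

A \emph{cell} of two packings $P,Q$ is an intersection of a block of $P$ and a
block of $Q$ that has at least two elements. Let $v=v(P,Q)$ be the number of
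vertices lying in cells. We call $P$ and $Q$ \emph{close} if $v>(1-\eps)n$, and
\emph{distant} otherwise. The contribution of cells of size $j$ is governed by
\[
  T_j:=n^2\binom kj^2\Big/\mu_j .
\]

\begin{lemma}\label{lem:T}
We have $T_2=O(\log^4n)$, and $T_j\le n^{-2\gamma+o(1)}$ uniformly for
$3\le j\le k$. With $j^+=\max(j,k-2d)$, we also have, uniformly for
$2\le j\le k$,
\begin{equation}\label{eq:T}
  T_j\le\frac n{k^2}\exp\Bigl(j\bigl[\tfrac\tau2(j^+-\kappa)-1+o(1)\bigr]\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $T_2$ is immediate. From $T_j\le n^2(k^3\theta^{j/2}/n)^j$ we get
$T_j\le n^{2-j+o(1)}$ for $j\le40$, and $T_j\le n^{2-0.09j}$ for $j\le0.9k$. In
particular $T_j\le n^{1-j/20}$ for $2\le j\le0.9k$. These bounds prove both
assertions in that range.

For $j>0.9k$ we have $T_{j-1}/T_j\le knq^{j-1}<1$, so $T_j$ is increasing
there. For $k-2d\le j\le k$, formula~\eqref{eq:mu} gives
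\[
  T_j=n\exp\Bigl(j\bigl[\tfrac\tau2(j-\kappa)-1+o(1)\bigr]\Bigr)
     =n^{1+j-\kappa-2/\tau+o(1)} .
\]
Since $k-\kappa<1+\gamma$ and $2/\tau\ge2+3\gamma$, this yields
$T_k\le n^{-2\gamma+o(1)}$. It also yields~\eqref{eq:T} for $j\ge k-2d$. For
$0.9k<j<k-2d$, use $T_j\le T_{k-2d}$ and the fact that the bracket
in~\eqref{eq:T} is negative.
\end{proof}

\begin{proposition}[Distant pairs]\label{prop:distant}
Fix $P\in\cP_K$ and $\lambda\in\Lambda$. Let $Q$ be a uniformly random packing
of type $\lambda$ in $V\setminus K$, or a uniformly random packing in $V$ of a
fixed type from $\partial\lambda$. Put $\rho=\PP(P,Q)/(\PP(P)\PP(Q))$. Then
\[
  \EE_Q[\rho\,;\,v\le\ell]\le1+n^{-\gamma},\qquad
  \EE_Q[\rho\,;\,\ell<v\le(1-\eps)n]\le e^{-\Omega(\ell)} .
\]
\end{proposition}

\begin{proof}
Put $f=|E(P)|$, $f'=|E(Q)|$ and $\xi=|E(P)\cap E(Q)|\le kv$. By~\eqref{eq:pi},
\begin{equation}\label{eq:rho}
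  \rho=\theta^{\xi}\exp\Bigl(-\frac{(\theta-1)ff'}N
        +O\Bigl(\frac{(\xi+\log^2n)\log n}n\Bigr)\Bigr)
  \le\theta^\xi e^{O(\log^2n)} .
\end{equation}

Let $S_j(P)=\sum_{B\in P}\binom{|B|}j\le n\binom kj$, and define $S_j(Q)$ in
the same way. For $\bz=(z_2,\dots,z_k)$ put $|\bz|=\sum_jjz_j$. Consider
families of disjoint sets, $z_j$ of them of size $j$, in which each set lies in
a block of $P$ and in a block of $Q$. The expected number of such families is
at most
\begin{equation}\label{eq:families}
  \frac{n^{|\bz|}}{(n-r)_{|\bz|}}\prod_j\frac1{z_j!}
  \Bigl(\frac{S_j(P)\,S_j(Q)\,j!}{n^j}\Bigr)^{z_j}.
\end{equation}
To see this, regard $Q$ as the image of a fixed packing under a random
permutation. Choose the family inside the blocks of $P$, and then choose the
preimages of its elements. The permutation realizes these choices with
probability at most $1/(n-r)_{|\bz|}$. The $j$th bracket
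in~\eqref{eq:families} is at most $T_j\theta^{-\binom j2}$. In particular,
\begin{equation}\label{eq:cells}
  \EE_Q[\theta^\xi;\ \text{there are $z_j$ cells of each size $j$}]
  \le\frac{n^{|\bz|}}{(n-r)_{|\bz|}}\prod_j\frac{T_j^{z_j}}{z_j!}.
\end{equation}

\emph{The range $v\le\ell$.} Expand
$\theta^\xi=\sum_{A\subseteq E(P)\cap E(Q)}(\theta-1)^{|A|}$, and group the
graphs $A$ by the vertex sets of their nontrivial components. These sets form a
family as above with $|\bz|\le\ell$. The connected graphs on a given $j$-set
have total weight $\theta-1$ if $j=2$, and at most $\theta^{\binom j2}$ in
general. By~\eqref{eq:families},
\[
  \EE_Q[\theta^\xi;\,v\le\ell]
  \le\exp\Bigl(O(\ell^2/n)+\frac{(\theta-1)ff'}N+\sum_{j\ge3}T_j\Bigr).
\]
Together with~\eqref{eq:rho} and Lemma~\ref{lem:T}, this proves the first
bound.

\emph{The range $\ell<v\le\eps n$.} Here
$n^v/(n-r)_v\le e^{2\eps v}\le e^{3\eps v-\eps\ell}$. We may assume that
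$e^{3\eps k}\le n^\gamma$. The sum of~\eqref{eq:cells} over this range is then
at most
\[
  \exp\Bigl(-\eps\ell+\sum_jT_je^{3\eps j}\Bigr)
  =\exp\bigl(-\eps\ell+O(\log^4n)\bigr).
\]

\emph{The range $v=(1-\beta)n$ with $\eps\le\beta\le1-\eps$.} Let $B_x$ be the
block of $P$ containing $x$. If $x$ lies in a cell of size $j$, then
$j^+\le|B_x|$. Moreover $|B_x|-\kappa$ equals $2-2\alpha$ for $(\alpha+o(1))n$
vertices, and is at most $-2\alpha$ for the others. Every $\bz$ that occurs as
a vector of cell counts therefore satisfies
\[
  \sum_jjz_j(j^+-\kappa)\le2n\min(\alpha,1-\beta)-2\alpha(1-\beta)n+o(n)
  \le2\beta(1-\beta)n+o(n).
\]
Stirling's formula gives
$n^v/(n-r)_v=\exp\bigl(n[1-\beta+\beta\log\beta+o(1)]\bigr)$. By~\eqref{eq:T},
the right-hand side of~\eqref{eq:cells} is at most
\[
  \exp\bigl(n[\beta\log\beta+\tau\beta(1-\beta)+o(1)]\bigr)
  \prod_j\frac{(n/k^2)^{z_j}}{z_j!}.
\]
Since $\log\beta\le\beta-1$, the first factor is at most
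$\exp\bigl(-(1-\tau)\eps(1-\eps)n+o(n)\bigr)$. The second factor sums over all
$\bz$ to at most $e^{n/k}$. So this range contributes $e^{-\Omega(n)}$. The
second bound now follows from~\eqref{eq:rho}.
\end{proof}

\subsection{Close pairs}

Fix $P\in\cP_K$ of type $\lambda$, and let $Q$ be close to $P$. We consider two
cases: either $Q\in\cP_K$, and we put $\iota=0$, or $Q$ is a packing in $V$
with type in $\partial\lambda$, and we put $\iota=1$.

Call the blocks of $P\setminus Q$ \emph{old} and those of $Q\setminus P$
\emph{new}. There are equally many of each, say $b$. A new block is \emph{tame}
if it contains a cell of size greater than $0.9k$, called its \emph{core}, and
\emph{wild} otherwise. Let $g$ be the number of wild blocks, and let $t$ be the
total number of vertices of tame blocks that lie outside the cores.

\begin{lemma}\label{lem:parity}
We have $b\le t+(d+1)g+\iota$. If $t=g=0$, then $Q$ is $P$ or a shrinking of
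$P$.
\end{lemma}

\begin{proof}
Pair each tame block $B'$ with the old block $B$ containing its core. Different
tame blocks receive different old blocks, and $g$ old blocks stay unpaired. For
each pair put $y=|B'\setminus B|$ and $z=|B\setminus B'|$, so that $\sum y=t$.
The number $y+z$ is positive, and it is even if $|B'|$ is admissible. Hence
$\sum(y+z)\ge2(b-g)-\iota$.

The old blocks cover $\iota$ more vertices than the new ones, and the size of a
wild block exceeds that of an unpaired block by at most $2d$. Hence
$\sum(z-y)\le\iota+2dg$. Subtracting gives the inequality. If $t=g=0$, then
$b\le\iota$, and a new block is an old block with one vertex removed.
\end{proof}

\begin{proposition}[Close pairs]\label{prop:close}
For given $\iota$ and $(t,g)\ne(0,0)$, the sum of $\PP(Q\mid P)$ over the close
packings $Q$ with these parameters is at most $n^{1.01\iota-0.77t-(r+3)g}$.
\end{proposition}

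\begin{proof}
We have $\PP(Q\mid P)\le q^{|E(Q)\setminus E(P)|}$, and this weight is a
product over the new blocks. Fix $b\ge1$. We build $Q$ in stages.

There are at most $n^b/b!$ choices of the old blocks. All new blocks lie in the
union of the old blocks and $K$, which has at most $2bk$ vertices. There are at
most $2^b$ ways to decide which old blocks contain a core, and at most
$2^{t+b}$ ways to choose the numbers $y$ from the preceding proof. Given $y$, a
core omits at most $y+2d+1$ vertices of its old block. So it can be chosen in
at most $(k+1)^{y+2d+1}$ ways, and the rest of its tame block in at most
$(2bk)^y$ ways. That block has weight at most $q^{0.9ky}$.

Next choose the size and the cells of each wild block. A cell of size $j$ can
be chosen in at most $n\binom kj$ ways. The vertices of $K$ and of the old
blocks that are still unused at this point lie in no cell. Since $Q$ is close
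to $P$, there are at most $\eps n$ of them, and the wild blocks must be
completed from this set. Consider a wild block of size $k'$ with cells of sizes
$j_1,\dots,j_l\le0.9k$ and $j_0$ other vertices. Its number of choices times
its weight is at most
\[
  \frac{(\eps n)^{j_0}}{j_0!}\,q^{\binom{k'}2}
  \prod_{i=1}^l n\binom k{j_i}\theta^{\binom{j_i}2}
  \le\eps^{k'}\mu_{k'}\prod_{i=1}^lR_{j_i},
  \qquad R_j:=n\Bigl(\frac{k^2\theta^{j/2}}{\eps n}\Bigr)^j .
\]
Here we used $1/j_0!\le k^{k'-j_0}/k'!$. We have $R_j\le n^{1-j+o(1)}$ for
$j\le40$ and $R_j\le n^{1-0.09j}$ for $j\le0.9k$. Thus
$\sum_{2\le j\le0.9k}R_j=o(1)$, and each wild block contributes a total factor
of at most
\[
  \omega:=2\sum_{k'=k-2d-1}^{k}\eps^{k'}\mu_{k'} .
\]
By~\eqref{eq:mu}, each $\mu_{k'}$ is bounded by a power of $n$ that does not
depend on $\eps$. So $\omega\le n^{-2d-r-6}$ if $\eps$ is small enough.

Since $q^{0.9k}=n^{-1.8+o(1)}$ and $b!\ge(b/e)^b$, the total weight for the
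given $b$ is at most
\[
  \Bigl(\frac{n^{1.01}}b\Bigr)^{b}\bigl(b\,n^{-1.79}\bigr)^t\omega^g
  \le n^{1.01\iota}\,n^{-0.78t}\bigl(n^{1.01(d+1)}\omega\bigr)^g .
\]
The inequality uses $1\le b\le n$ and Lemma~\ref{lem:parity}. That lemma also
leaves at most $2^t(d+2)^g$ values of $b$, and the result follows.
\end{proof}

We record the two consequences that we need. Given $P\in\cP_K$ of type
$\lambda$, call a packing with type in $\partial\lambda$ \emph{local for $P$}
if it is close to $P$ with $g=0$ and $1\le t\le t_0$. Call it \emph{remote for
$P$} if it is neither local for $P$ nor a shrinking of $P$. A local packing has
$b\le t_0+1$, so the count in the last proof shows that there are at most
$n^{t_0+2}$ of them. Each adds at most $t_0k$ pairs to $E(P)$.

\begin{corollary}\label{cor:sums}
The sums over ordered pairs $P,P'\in\cP_K$ satisfy
\begin{equation}\label{eq:pairs}
  \sum_{v(P,P')\le\ell}\PP(P,P')\le(1+n^{-\gamma})M^2,\qquad
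  \sum_{v(P,P')>\ell}\PP(P,P')\le3M .
\end{equation}
For every $P\in\cP_K$,
\begin{equation}\label{eq:local-remote}
  \sum_{Q\text{ local}}\PP(Q\mid P)\le n^{1/4},\qquad
  \sum_{Q\text{ remote}}\PP(Q\mid P)\le n^{-r-1}.
\end{equation}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:distant} gives the first bound in~\eqref{eq:pairs}. In
the second, the distant pairs contribute $e^{-\Omega(\ell)}M^2=o(1)$,
by~\eqref{eq:M}. The close pairs contribute $(1+o(1))M$, by
Lemma~\ref{lem:parity} and Proposition~\ref{prop:close} with $\iota=0$.

Proposition~\ref{prop:close} with $\iota=1$ bounds the sum over local packings
by $O(n^{0.24})$, and the sum over close remote packings by
$O(n^{1.01-r-3})$. Every packing with type in $\partial\lambda$ is a shrinking
of some packing of type $\lambda$, and shrinking multiplies the probability of
being present by at most $n^{2+o(1)}$. By Proposition~\ref{prop:distant}, the
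distant packings therefore contribute at most
$2\sum_{\lambda'\in\partial\lambda}\EE c_{\lambda'}
\le n^{3+o(1)}\EE c_\lambda\le n^{-r-2}$.
\end{proof}

\section{Isolation at every set}\label{sec:isolation}

For a single $K$, Corollary~\ref{cor:sums} and Chebyshev's inequality produce a
packing with failure probability $O(n^{-\gamma})$. This is far too large for a
union bound over $K$. We will instead express the relevant counts, up to a very
small error, through averages that depend only on a large set containing $K$.

\subsection{Three counting variables}

For a set $A$ of pairs, let $\one_A$ be the indicator of $A\subseteq E(G)$. For
an $r$-set $K$ and $x\in K$, define
\[
  Y_K=\sum_{P\in\cP_K}\one_{E(P)},\qquad
  Y'_{K,x}=\sum_{P\in\cP_K}\sum_{S}\one_{E(P)\cup\{xy\,:\,y\in S\}},\qquad
  Y''_K=\sum_{P\in\cP_K}\sum_Q\one_{E(P)\cup E(Q)} .
\]
Here $S$ runs over the subsets of size $k-2d-1-t_0$ of the blocks of $P$, and
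$Q$ runs over the packings that are local for $P$ and cover no vertex of $K$.
Each of these $r+2$ variables has the form
\begin{equation}\label{eq:form}
  Z=\sum_{P\in\cP_K}\ \sum_{A\in\cA(P)}\one_{E(P)\cup A},
\end{equation}
where $\cA(P)$ is a list of at most $n^{t_0+2}$ sets of $O(\log n)$ pairs.

\begin{lemma}\label{lem:moments}
We have
\[
  \EE(Y_K-M)^2\le2n^{-\gamma}M^2,\qquad
  \EE(Y'_{K,x})^2\le n^{-2+o(1)}M^2,\qquad
  \EE Y''_K\le n^{1/4}M .
\]
\end{lemma}

\begin{proof}
The first and third bounds follow from Corollary~\ref{cor:sums}
and~\eqref{eq:M}. For the second, the terms belonging to $P,P'$ contribute at
most $\PP(P,P')\sum_{S,S'}q^{|S\cup S'|}$. There are at most $n^{2+o(1)}$ pairs
with $|S\cap S'|\le1$, each of weight $n^{-4+o(1)}$. There are at most
$v(P,P')\,n^{o(1)}$ other pairs, each of weight at most $n^{-2+o(1)}$. So the
inner sum is at most $(1+v(P,P'))\,n^{-2+o(1)}$. Now apply~\eqref{eq:pairs}
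and~\eqref{eq:M}.
\end{proof}

\subsection{Resampling differences}

For $U\subseteq V$, let $A_U$ be the set of pairs in $A$ that meet $U$. Define a
linear operator $Z\mapsto Z^U$ by
\[
  (\one_A)^U=q^{|A_U|}\,\one_{A\setminus A_U}.
\]
Thus $Z^U$ is the expected value of $Z$ after every pair meeting $U$ has been
resampled independently with edge probability $q$.

Put $u=\lfloor n^{1-\delta}\rfloor$. Given $K$, let
$\mathbf U=(U_1,\dots,U_D)$ be a uniformly random sequence of disjoint
$u$-subsets of $V\setminus K$, independent of $G$. Write
$U_I=\bigcup_{i\in I}U_i$ and
\[
  \Delta Z=\sum_{I\subseteq\{1,\dots,D\}}(-1)^{|I|}Z^{U_I}.
\]

\begin{proposition}[Small differences]\label{prop:differences}
Every $Z$ of the form~\eqref{eq:form} satisfies
$\EE_{\mathbf U}\EE|\Delta Z|\le n^{-r-2}M$.
\end{proposition}

\begin{proof}
Fix $\mathbf U$ and put $U=U_1\cup\dots\cup U_D$. Let $\QQ$ be the law of
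$G(n,m)$ after the pairs meeting $U$ have been resampled. Under $\QQ$ these
pairs are independent of each other and of the rest of the graph. Hence the
maps $Z\mapsto Z^{U_i}$ are commuting orthogonal projections of $L^2(\QQ)$, and
$\Delta$ is the product of the complementary projections. For sets of pairs
$B,B'$ it follows that
\[
  \EE_\QQ[\Delta\one_B\cdot\Delta\one_{B'}]
  =\EE_\QQ[\one_B\cdot\Delta\one_{B'}]
  =\EE_\QQ[\one_{B\cup B'}]\sum_I(-1)^{|I|}q^{|(B\cap B')_{U_I}|}.
\]
The last sum is at most $2^D$. It vanishes unless every $U_i$ meets some pair
of $B\cap B'$.

Take $B=E(P)\cup A$ and $B'=E(P')\cup A'$. Suppose that $E(P)\cup E(P')$ has
$f$ pairs, of which $f_1=O(u\log n)$ meet $U$. Since $ff_1/m=o(1)$,
\[
  \EE_\QQ[\one_{B\cup B'}]\le q^{f_1}\pi(f-f_1)
  \le(1-f/m)^{-f_1}\pi(f)\le2\,\PP(P,P').
\]
If $v(P,P')\le\ell$, then $B\cap B'$ spans $O(\ell)$ vertices. The probability
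that every $U_i$ meets them is at most $n^{-\delta D+o(1)}$.
By~\eqref{eq:pairs}, \eqref{eq:constants} and~\eqref{eq:M},
\begin{equation}\label{eq:Q-bound}
  \EE_{\mathbf U}\EE_\QQ(\Delta Z)^2
  \le2^{D+1}n^{2t_0+4}\bigl(n^{-\delta D+o(1)}M^2+3M\bigr)\le n^{-2r-8}M^2 .
\end{equation}

It remains to return to $\PP$. Let $N_1$ be the number of pairs meeting $U$,
and let $m_1$ be the number of edges among them. Put
$\beta_j=\binom{N_1}jq^j(1-q)^{N_1-j}$. A graph $G$ with $m$ edges has
$\PP(G)/\QQ(G)=1/\beta_{m_1}$. Also $\PP(m_1=j)\le(N+1)\beta_j$. Therefore
\[
  \EE_\QQ\Bigl(\frac{\PP(G)}{\QQ(G)}\Bigr)^2
  =\sum_j\frac{\PP(m_1=j)}{\beta_j}\le n^4 .
\]
The Cauchy--Schwarz inequality and~\eqref{eq:Q-bound} finish the proof.
\end{proof}

\subsection{Regular sets}

Let $W\subseteq V$ have size $r+iu$, where $1\le i\le D$. Choose an $r$-set
$K\subset W$ and put $U=W\setminus K$. The variables $Y_K^U$ and $(Y''_K)^U$
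depend only on the pairs inside $V\setminus W$. Our definitions are equivariant
under permutations of $V$, and a permutation of $W$ fixes all these pairs.
Hence the two variables \emph{do not depend on the choice of $K$ in $W$}. In
the same way, $(Y'_{K,x})^U$ depends on $W$ and $x$ but not on the rest of $K$.

Put $\eta=(\log n)^{-1/2}$. We call $W$ \emph{regular} in $G$ if, for all
$x\in K\subset W$,
\begin{equation}\label{eq:regular}
  |Y_K^U-M|\le\eta M,\qquad (Y'_{K,x})^U\le\eta M,\qquad
  (Y''_K)^U\le n^{1/3}M .
\end{equation}
By the preceding paragraph, these are only $|W|+2$ distinct conditions.

\begin{lemma}\label{lem:regular}
A given $W$ fails to be regular with probability at most $n^{-\gamma+o(1)}$.
\end{lemma}

\begin{proof}
Fix $K\subset W$. As before, let $N_1=\Theta(un)$ be the number of pairs
meeting $U$, and $m_1$ the number of edges among them. Hoeffding's bound for
sampling without replacement~\cite{Ho} states that
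$\PP(|m_1-qN_1|>y)\le2e^{-2y^2/N_1}$. So $|m_1-qN_1|\le n/\log^2n$ outside an
event of probability $\exp(-n^{\delta-o(1)})$.

Every set $B=E(P)\cup A$ in~\eqref{eq:form} has $f_1:=|B_U|=O(u\log n)$.
Outside the exceptional event,
\[
  \EE[\one_B\mid G-U]=\frac{(m_1)_{f_1}}{(N_1)_{f_1}}\,\one_{B\setminus B_U}
  =(\one_B)^U\exp\Bigl(O\Bigl(\frac{f_1(f_1+n/\log^2n)}{N_1}\Bigr)\Bigr).
\]
All terms are nonnegative, so $Z^U=(1+O(1/\log n))\,\EE[Z\mid G-U]$ for each of
our variables $Z$. By Jensen's inequality, the conditional expectations obey
the bounds of Lemma~\ref{lem:moments}. Markov's inequality now shows that the
three conditions in~\eqref{eq:regular} fail with probabilities at most
$n^{-\gamma+o(1)}$, $n^{-2+o(1)}$ and $O(n^{-1/12})$. The second is needed for
at most $n$ vertices $x$.
\end{proof}

\subsection{Proof of the isolation theorem}

\begin{proof}[Proof of Theorem~\ref{thm:isolation}]
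By Markov's inequality, the following statements hold together with probability
at least $1-n^{-\gamma/2+o(1)}$.
\begin{enumerate}[(a)]
\item For each $1\le i\le D$, at most a proportion $n^{-\gamma/2}$ of the sets
  of size $r+iu$ are not regular.
\item For every $K$ and each of its $r+2$ variables $Z$, we have
  $\EE_{\mathbf U}|\Delta Z|\le M/n$.
\item For every $K$, at most $M/\sqrt n$ packings $P\in\cP_K$ are present
  together with a packing that is remote for $P$.
\end{enumerate}
Here (a) uses Lemma~\ref{lem:regular}. For (b) and (c), sum the bounds of
Proposition~\ref{prop:differences} and of~\eqref{eq:local-remote} over the at
most $n^r$ sets $K$.

Fix a graph satisfying (a)--(c), and let $K$ be any $r$-set. For nonempty $I$,
the set $K\cup U_I$ is uniformly distributed among the sets of its size that
contain $K$. These form a proportion at least $(u/n)^r$ of all sets of that
size. By~(a), the set $K\cup U_I$ fails to be regular with probability at most
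$n^{-\gamma/2}(n/u)^r=O(n^{-\gamma/4})$. Using~(b) as well, we can choose
$\mathbf U$ so that all $2^D-1$ sets $K\cup U_I$ are regular and
$|\Delta Z|\le M/\sqrt n$ for all $r+2$ variables. Now
\[
  Z=\Delta Z+\sum_{I\ne\varnothing}(-1)^{|I|+1}Z^{U_I},
\]
and the signs in this sum add up to $1$. By~\eqref{eq:regular},
\[
  Y_K=(1+o(1))M,\qquad Y'_{K,x}=o(M)\quad(x\in K),\qquad Y''_K=O(n^{1/3}M).
\]

So $(1+o(1))M$ packings $P\in\cP_K$ are present. We discard three kinds.
\begin{itemize}
\item Those for which a remote packing is present. By~(c) there are $o(M)$.
\item Those for which some present local packing covers a vertex $x\in K$.
  Then $x$ lies in a tame block and is adjacent to its whole core. The core has
  at least $k-2d-1-t_0$ vertices, so $P$ contributes to $Y'_{K,x}$. There are
  $o(M)$ such packings.
\item Those for which more than $n^{2/5}$ present local packings avoid $K$.
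  There are at most $Y''_K/n^{2/5}=o(M)$.
\end{itemize}
Any packing that remains is isolated, has remainder $K$, and has its type in
$\Lambda$.
\end{proof}

\section{Outlook}\label{sec:outlook}

The hypothesis $p<1-1/e$, that is $\tau<1$, was used twice: to make $T_k$ small
in Lemma~\ref{lem:T}, and in the last range of Proposition~\ref{prop:distant}.
The reconstruction in Section~\ref{sec:reconstruction} does not otherwise
depend on it.

\begin{problem}
Does Theorem~\ref{thm:main} hold for every fixed $p\in(0,1)$? Does it hold when
$p$ tends to zero slowly?
\end{problem}

Our argument does not settle the conjectures of~\cite{BPR}. It uses a different
coefficient of $X_G$ for each $r$-set, with $r$ a large constant. The chromatic
polynomial has only $O(n)$ coefficients, and the Tutte polynomial has $O(n^3)$.
An intermediate question is the following.

\begin{problem}
What is the infimum of the exponents $C$ such that some $n^{C}$ monomial
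coefficients of $X_G$, chosen in advance, determine almost all graphs on $n$
vertices?
\end{problem}

\end{document}
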